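\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Non-isolated energy maximizers]{Non-isolated energy maximizers for 2D steady Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vorticity method produces steady planar Euler flows by maximizing the kinetic energy among the rearrangements of a given vorticity. Burton's theorem gives the nonlinear stability of a maximizer provided that it is isolated. We show that maximizers need not be isolated, and that the failure is not caused by a continuous symmetry or by roughness of the data. In an explicit simply-connected domain with analytic boundary, every nonempty compact subset of the real line occurs, modulo one reflection, as the set of maximizers for a positive Lipschitz vorticity. In particular, the maximizers can form arcs, along which no function of the energy and the Casimirs can distinguish them. They can also form a Cantor set. In that case none is isolated and yet all are nonlinearly stable, so that uncountably many stable steady flows share the same energy and the same distribution of vorticity.
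\end{abstract}

\maketitle

\section{Introduction and main results}

Let $D\subset\R^2$ be a bounded simply-connected domain with smooth boundary. The vorticity of an ideal incompressible fluid filling $D$ satisfies
\begin{equation}\label{euler}
\partial_t\omega+\nabla^\perp\G\omega\cdot\nabla\omega=0,\qquad \G\omega(x)=\int_DG(x,x')\omega(x')dx',
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$ and
\[
G(x,x')=-\frac1{2\pi}\ln|x-x'|-h(x,x')
\]
is the Dirichlet Green's function of $-\Delta$. The kinetic energy is
\[
E(\omega)=\frac12\int_D\omega\,\G\omega\,dx .
\]
We write $\mathcal R(\omega_0)$ for the class of functions on $D$ that have the same distribution function as $\omega_0$. The basic facts about \eqref{euler} are due to Yudovich \cite{Y}; see also \cite{B3}.

\begin{theoremA}
For $\omega_0\in L^\infty(D)$, equation \eqref{euler} has a unique bounded weak solution $\omega\in C([0,\infty);L^2(D))$ with $\omega(0)=\omega_0$. It conserves $E$, and $\omega(t)=\omega_0\circ\varphi_t^{-1}$ for a family of area-preserving homeomorphisms $\varphi_t$ of $D$.
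\end{theoremA}

Thus a solution stays in one rearrangement class and on one energy level. Kelvin \cite{K} argued that a flow of greatest energy in its class should therefore be steady and stable. This idea was developed by Arnold \cite{A}, and the existence and steadiness of maximizers were proved by Burton \cite{B1,B2}. Call a steady solution $\bar\omega$ \emph{nonlinearly stable} if for every $\epsilon>0$ there is $\delta>0$ such that
\[
\omega_0\in L^\infty(D),\ \ \|\omega_0-\bar\omega\|_{L^2}<\delta\quad\Longrightarrow\quad\sup_{t\ge0}\|\omega(t)-\bar\omega\|_{L^2}<\epsilon .
\]
The rigorous form of Kelvin's principle contains one additional hypothesis.

\begin{theoremB}[Burton, \cite{B3}]
Let $\bar\omega\in L^\infty(D)$ maximize $E$ over $\mathcal R(\bar\omega)$, and suppose that some $L^2$ neighborhood of $\bar\omega$ contains no other maximizer. Then $\bar\omega$ is nonlinearly stable.
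\end{theoremB}

Verifying this hypothesis has been a main difficulty of the theory. It holds for nonnegative vorticity in a disc, where the maximizer is unique \cite{BM}. For the concentrated patches of Turkington \cite{T}, Cao--Wang \cite{CW1} deduced it from the local uniqueness theorem of Cao--Guo--Peng--Yan \cite{CGPY}. Cao--Wang--Zhan \cite{CWZ} constructed concentrated maximizers with a prescribed profile function in order to turn isolatedness into an elliptic uniqueness problem. Local uniqueness for power profiles was then studied by Cao--Yu--Zou \cite{CYZ}. For general classes, Wang \cite{W} and Wang--Zuo \cite{WZ} work instead with the stability of a whole set of maximizers. Recently Cao--Wang \cite{CW2} obtained all-time control of nearly radial concentrated vortices without reference to a steady state, and Cao--Wang--Wang \cite{CWW} studied the finiteness and stability of energy-maximizing patches.

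Behind these works lies the question whether the hypothesis of Theorem B is automatic. It can fail for a trivial reason in a disc or an annulus, where a nonradial maximizer can be rotated. It is also well known that dumbbell-shaped domains carry several maximizing configurations; see \cite{K,B2}, and \cite{CGIKO} for a related eigenvalue problem. To our knowledge, however, no non-isolated maximizer was known in a domain without a continuous symmetry. We show that such maximizers exist, and that the set of maximizers can be an arbitrary compact subset of a curve.

Let $\tau=\G1$ be the stream function of the flow with unit vorticity. We make two assumptions on the domain.
\begin{itemize}
\item[(D1)] The maximum of $\tau$ is attained at exactly two points $p_1,p_2$, and both are nondegenerate critical points.
\item[(D2)] An isometry $R$ of the plane maps $D$ onto itself and interchanges $p_1$ and $p_2$.
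\end{itemize}
Such an $R$ is necessarily an involution. For an example, take
\[
\tau=\frac{1+2x_1^2-x_1^4}{100}-x_2^2\Big(\frac12+\frac{2-6x_1^2+x_2^2}{100}\Big),\qquad D=\{|x_1|<2,\ \tau>0\}.
\]
Then $-\Delta\tau=1$, and the factor multiplying $x_2^2$ is positive for $|x_1|<2$. It follows that $D$ is simply-connected with analytic boundary. The maxima of $\tau$ are $(\pm1,0)$, and they are nondegenerate.

Our main result is the following.

\begin{theorem}\label{main}
Let $D$ satisfy {\rm(D1)} and {\rm(D2)}, let $Z\subset\R$ be any nonempty compact set, and let $\epsilon>0$. There is a Lipschitz function $\omega_0$ with $1\le\omega_0\le1+\epsilon$ such that the set of all maximizers of $E$ over $\mathcal R(\omega_0)$ is a disjoint union
\[
\mathcal M=\{\omega_z\mid z\in Z\}\cup\{\omega_z\circ R\mid z\in Z\}
\]
with the following properties.
\begin{itemize}
\item[(i)] The map $z\mapsto\omega_z$ is a bi-Lipschitz embedding of $Z$ into $L^p(D)$ for every $p\in[1,\infty]$.
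\item[(ii)] Each $\omega_z$ is Lipschitz, and $\omega_z=f_z(\G\omega_z)$ for a nondecreasing Lipschitz function $f_z$. In particular, $\omega_z$ is steady.
\item[(iii)] If $z\ne z'$, no area-preserving homeomorphism of $D$ carries $\omega_z$ to $\omega_{z'}$.
\end{itemize}
\end{theorem}

Our second result says what remains of Theorem B for these flows. It is an adaptation of Burton's argument.

\begin{theorem}\label{stab}
Let $\mathcal M$ be as in Theorem \ref{main}, let $\bar\omega\in\mathcal M$, and let $\mathcal C$ be the connected component of $\bar\omega$ in $\mathcal M$. For every $\epsilon>0$ there is $\delta>0$ such that every bounded solution of \eqref{euler} with $\|\omega(0)-\bar\omega\|_{L^2}<\delta$ satisfies $\dist_{L^2}(\omega(t),\mathcal C)<\epsilon$ for all $t\ge0$.
\end{theorem}

Taking for $Z$ an interval or a Cantor set, we obtain two opposite phenomena.

\begin{corollary}\label{cor}
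Let $D$ satisfy {\rm(D1)} and {\rm(D2)}.
\begin{itemize}
\item[(i)] There is a positive Lipschitz vorticity whose energy maximizers form two arcs. In particular, none of them is a strict local extremum of any function of the energy and of the Casimirs $\int_Dg(\omega)dx$.
\item[(ii)] There is a positive Lipschitz vorticity whose energy maximizers form a Cantor set. None of them is isolated, and every one of them is nonlinearly stable.
\end{itemize}
\end{corollary}

So the hypothesis of Theorem B is neither automatic nor necessary for stability, and no finiteness theorem for maximizers can hold for general rearrangement classes.

\begin{remark}
We do not decide whether the individual flows in Corollary \ref{cor}(i) are stable. Drifting along the arc would require an exchange of fluid between two cells of the flow, and the energy and the Casimirs neither force nor forbid this. Our examples have Lipschitz vorticity which is positive everywhere. We make no claim about $C^\infty$ or compactly supported vorticity, or about convex domains.
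\end{remark}

The idea of the proof is as follows. We add to the uniform vorticity a small excess, of height about $\lambda$ and area about $\eta^2$. A maximizer divides this excess between two tiny ellipses around $p_1$ and $p_2$. The background flow favors an even division, while self-attraction favors putting everything in one place. When $\lambda\ln(1/\eta)$ has a critical value, the two effects cancel at leading order.

The division is described by one parameter $c$. We study the third derivative in $c$ of a reduced energy, and find that it is essentially the sum of two terms. One is an explicit positive function of order $\lambda$. The other is the slope of the vorticity distribution at a single point, namely at the value which the vorticity takes on the lower of the two summits of the stream function. As $c$ varies, this point sweeps through an interval. We can therefore regard the distribution as the unknown and use Schauder's theorem to prescribe the reduced energy exactly. The positivity of the first term guarantees that the distribution so obtained is monotone, as it must be.

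In Section 2 we reduce the variational problem to one dimension, analyze it as $\lambda\to0^+$, and prove Theorem \ref{main}. Section 3 contains the proof of Theorem \ref{stab}.

\section{Proof of Theorem \ref{main}}

\subsection{Variational problem}
Set
\[
T=\frac{2\pi}{\sqrt{\det D^2\tau(p_1)}},\qquad q(y)=-\frac T2D^2\tau(p_1)(y,y),
\]
so that $|\{q<s\}|=s$ for $s>0$. For small $\lambda>0$ define $\eta>0$ by
\begin{equation}\label{eta}
\lambda\Big(\frac1{2\pi}\ln\frac1\eta-h(p_1,p_1)-G(p_1,p_2)\Big)=1 .
\end{equation}
Thus $\eta$ is exponentially small in $1/\lambda$.

Let $\Lambda\ge1$ be a constant to be fixed later. We always take $\lambda$ small in terms of $D$ and $\Lambda$, and in particular $\Lambda\lambda\le1/2$. The constants $C$, $C_0$, $C_*$ and those implied by $O(\cdot)$ depend \emph{only on $D$}. The symbol $o(1)$ denotes a quantity that tends to zero as $\lambda\to0^+$ with $\Lambda$ fixed, uniformly in all other variables.

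Put $w_0(a)=\min\{1,(3-a)_+\}$ for $a\in\R$. Let $\mathcal W$ be the set of Lipschitz functions $w$ on $[0,\infty)$ such that, with $\rho=-w'$,
\begin{equation}\label{W}
0\le\rho\le\Lambda\lambda\ \text{ a.e. in }(0,1),\qquad|w(1)-1|\le\Lambda\lambda,\qquad w=w(1)w_0\ \text{ on }[1,\infty).
\end{equation}
This set is convex and compact in the uniform norm. Its elements satisfy $0\le w\le2$ and $0\le\rho\le3/2$. For $w\in\mathcal W$, let $\mathcal R_w$ be the class of functions on $D$ with decreasing rearrangement
\[
a\mapsto1+\frac\lambda T\,w(a/\eta^2),\qquad0<a<|D| .
\]

The first part of the next lemma is contained in \cite{B1,B2}. We include the short proof.

\begin{lemma}\label{exist}
Every maximizing sequence for $E$ in $\mathcal R_w$ has a subsequence that converges in $L^2(D)$ to a maximizer. If $\omega$ is a maximizer and $\Psi=\G\omega$, then
\begin{equation}\label{EL}
\omega(x)=1+\frac\lambda T\,w\big(\eta^{-2}|\{\Psi>\Psi(x)\}|\big)\quad\text{a.e.}
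\end{equation}
Moreover, the superlevel set of $\Psi$ with area $3\eta^2$ lies within distance $r_0\eta$ of $\{p_1,p_2\}$, where $r_0$ depends only on $D$.
\end{lemma}

\begin{proof}
Let a maximizing sequence $\omega_n$ converge weakly in $L^2$ to $\omega$, and put $\Psi=\G\omega$. Then $E(\omega)=\sup_{\mathcal R_w}E$. Since $-\Delta\Psi\ge1$, the level sets of $\Psi$ are null, so the right side of \eqref{EL} defines an element $\hat\omega\in\mathcal R_w$. The Hardy--Littlewood inequality gives $\int\hat\omega\Psi\ge\int\omega_n\Psi$, whence $\int(\hat\omega-\omega)\Psi\ge0$. Now
\[
0\ge E(\hat\omega)-E(\omega)=\int_D(\hat\omega-\omega)\Psi\,dx+E(\hat\omega-\omega)
\]
forces $\omega=\hat\omega$. The convergence is strong because all elements of $\mathcal R_w$ have the same norm. Constant sequences give \eqref{EL} for every maximizer.

We have $0\le\omega-1\le C\lambda$, and $\omega=1$ outside a set of area $3\eta^2$. Hence, by \eqref{eta},
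\[
0\le\Psi-\tau\le C\lambda\eta^2\ln(1/\eta)\le C\eta^2 .
\]
The superlevel set in question is therefore contained in $\{\tau\ge\tau(p_1)-C\eta^2\}$, and (D1) completes the proof.
\end{proof}

Fix a disc $Y$ centered at the origin that contains $\{|y|\le r_0\}$ and $\{q\le10\}$. Let $\Omega=Y_1\sqcup Y_2$ consist of two copies of $Y$. We write functions on $\Omega$ as pairs $u=(u_1,u_2)$, and denote the $L^2(\Omega)$ product by $\langle\cdot,\cdot\rangle$. Put
\[
\chi=(\chi_1,\chi_2)=(1,-1),\qquad e=\chi/2 .
\]
We embed $Y_1$ in $D$ by $y\mapsto p_1+\eta y$, and $Y_2$ by $y\mapsto R(p_1+\eta y)$. For $\theta\in L^\infty(\Omega)$, let $\omega[\theta]$ be equal to $1+\lambda\theta/T$ on the image of $\Omega$, and to $1$ elsewhere. On both copies of $Y$ put
\[
V(y)=T\eta^{-2}\big(\tau(p_1+\eta y)-\tau(p_1)\big),\qquad\text{so that}\quad\|V+q\|_{C^3}\le C\eta .
\]
Let $N$ denote convolution with $-\frac1{2\pi}\ln|y|$.

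By (D2) and \eqref{eta}, the restriction of $\lambda G$ to $Y_i\times Y_j$ is the sum of a constant independent of $i,j$, of $\chi_i\chi_j/2$, and of $\lambda$ times the kernel of an operator of the form
\[
K\theta=(N\theta_1,N\theta_2)+K_1\theta .
\]
Here $K$ is symmetric and commutes with the interchange of $Y_1$ and $Y_2$, and the kernel of $K_1$ is $O(\eta)$ in $C^3$. Consequently, on $\Omega$,
\begin{equation}\label{stream}
T\eta^{-2}\G\omega[\theta]=V+\langle\chi,\theta\rangle e+\lambda K\theta+\text{const}.
\end{equation}
Similarly, when $\omega[\theta]\in\mathcal R_w$,
\begin{equation}\label{energy}
\frac{T^2}{\lambda\eta^4}E(\omega[\theta])=\langle V,\theta\rangle+\frac\lambda2\langle\theta,K\theta\rangle+\frac14\langle\chi,\theta\rangle^2+\text{const},
\end{equation}
where the last constant does not depend on $\theta$.

Let $\mathcal K$ be the set of functions $\theta$ on $\Omega$ with $0\le\theta\le2$, with support in the two copies of $\{q\le4\}$, and with Lipschitz constant at most $4(1+\max_{\overline Y}|\nabla q|)$. Fix $C_*$ such that
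\[
\|K\theta+(V+q)/\lambda\|_{C^{2,1/2}}\le C_*\qquad\text{for }\theta\in\mathcal K .
\]
We call a pair $u$ \emph{regular} if
\[
u_j=-q+\kappa_j+\lambda v_j,\qquad\kappa_j\in\R,\qquad\|v_j\|_{C^{2,1/2}(\overline Y)}\le C_* .
\]
The regular pairs form a convex set.

\begin{lemma}\label{geom}
Let $u$ be regular. Each $u_j$ is strictly concave, with maximum point $y_j^*=O(\lambda)$. For $0<\max u_j-s\le8$, the set $\{u_j=s\}$ is a closed convex curve in $Y$, and
\begin{equation}\label{period}
-\frac d{ds}|\{u_j>s\}|=\int_{\{u_j=s\}}\frac{d\ell}{|\nabla u_j|}=1+O(\lambda).
\end{equation}
If this curve encloses area $A$, then on it the vector field
\[
X=\frac{z}{z\cdot\nabla u_j},\qquad z=y-y_j^*,
\]
satisfies
\begin{equation}\label{X}
X\cdot\nabla u_j=1,\qquad|X|\le CA^{-1/2},\qquad|\Div X|\le C\lambda A^{-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
We have $D^2u_j=-D^2q+O(\lambda)$. This gives the first assertions, together with
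\[
\max u_j-u_j=q(z)(1+O(\lambda)),\qquad g:=z\cdot\nabla u_j=-2q(z)(1+O(\lambda)).
\]
In polar coordinates about $y_j^*$ one has $d\ell/|\nabla u_j|=|z|^2d\vartheta/|g|$. Since
\[
\int_0^{2\pi}\frac{d\vartheta}{2q(\cos\vartheta,\sin\vartheta)}=|\{q<1\}|=1,
\]
we get \eqref{period}. Also $|z|^2$ is comparable to $A$ on the curve. Finally, direct differentiation and $\nabla u_j(y_j^*)=0$ give
\begin{equation}\label{divX}
\Div X=\frac{g-D^2u_j(z,z)}{g^2}=\frac\lambda{g^2}\Big(z\cdot\big(\nabla v_j(y)-\nabla v_j(y_j^*)\big)-D^2v_j(y)(z,z)\Big).
\end{equation}
The expression in parentheses is $O(|z|^{5/2})$, and \eqref{X} follows.
\end{proof}

For a continuous function $u$ on $\Omega$ define
\[
f_u(s)=w(|\{u>s\}|),\qquad\Theta(u)=f_u(u),
\]
the measure being taken in all of $\Omega$. If $u$ is regular, \eqref{period} shows that $0\le f_u'\le4$ and that $\Theta(u)\in\mathcal K$. If in addition $\hat u$ is any continuous function and $d=\|u-\hat u\|_\infty$, then
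\[
f_u(u-2d)\le\Theta(\hat u)\le f_u(u+2d).
\]
Therefore
\begin{equation}\label{lip}
\|\Theta(u)-\Theta(\hat u)\|_\infty\le8\|u-\hat u\|_\infty .
\end{equation}
Note that only one of the two functions has to be regular.

\begin{lemma}\label{family}
For $w\in\mathcal W$ and $c\in\R$ there is exactly one $\theta_c\in L^\infty(\Omega)$ such that
\begin{equation}\label{eqc}
\theta_c=\Theta(u_c),\qquad u_c=V+ce+\lambda K\theta_c .
\end{equation}
The pair $u_c$ is regular, and $\omega[\theta_c]\in\mathcal R_w$. In the uniform norm, $\theta_c$ is Lipschitz in $(c,w)$ with constant $C$. The function $\theta_{-c}$ is obtained from $\theta_c$ by interchanging $Y_1$ and $Y_2$. The function $m(c):=\langle\chi,\theta_c\rangle$ is odd, and
\begin{equation}\label{mC0}
\Big|m(c)-\int_0^cw(a)\,da\Big|\le C\lambda\qquad(c\ge0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lip}, the map $\theta\mapsto\Theta(V+ce+\lambda K\theta)$ is a contraction of $\mathcal K$ in the uniform norm, with constant $C\lambda$. The same inequality compares its fixed point with any other bounded solution, and with the solutions for other $c$ and $w$. The symmetry follows from uniqueness.

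For the regular pair $-q+ce$ with $c\ge0$, the values $w(a)$ with $a<c$ are placed in $Y_1$, and the remaining ones are divided equally. Thus $\langle\chi,\Theta(-q+ce)\rangle=\int_0^cw$, and \eqref{mC0} follows from \eqref{lip}.
\end{proof}

Define the reduced energy
\[
\mathcal E(c)=\langle V,\theta_c\rangle+\frac\lambda2\langle\theta_c,K\theta_c\rangle+\frac14m(c)^2 .
\]
It is even and locally Lipschitz.

\begin{lemma}\label{reduce}
The maximizers of $E$ over $\mathcal R_w$ are exactly the functions $\omega[\theta_c]$ for which $c$ maximizes $\mathcal E$ on the set $\{c\mid m(c)=c\}$. Moreover,
\begin{equation}\label{Eprime}
\mathcal E'(c)=\frac12\big(m(c)-c\big)m'(c)\quad\text{for a.e. }c .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{exist} and \eqref{stream}, every maximizer is $\omega[\theta]$ for some $\theta$ that solves \eqref{eqc} with $c=\langle\chi,\theta\rangle$. Hence $\theta=\theta_c$ and $m(c)=c$. Since maximizers exist and every $\omega[\theta_c]$ belongs to $\mathcal R_w$, the first assertion follows from \eqref{energy}.

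Next, $\theta_c$ maximizes $\langle\cdot,u_c\rangle$ among its rearrangements, and likewise for $c'$. Hence
\[
0\ge\langle\theta_{c'}-\theta_c,u_c\rangle\ge\langle\theta_{c'}-\theta_c,u_c-u_{c'}\rangle\ge-C|c'-c|^2 .
\]
Using $V+\lambda K\theta_c=u_c-ce$, we find
\[
\mathcal E(c')-\mathcal E(c)=-\frac c2\big(m(c')-m(c)\big)+\frac14\big(m(c')^2-m(c)^2\big)+O(|c'-c|^2).
\]
This proves \eqref{Eprime}.
\end{proof}

\subsection{Limiting behavior}
We now determine the second derivative of $m$ up to an error $o(\lambda)$. Throughout this subsection $0\le c<c'\le3/2$. Put
\[
u^\sigma=(1-\sigma)u_c+\sigma u_{c'}\quad(0\le\sigma\le1),\qquad\psi=\frac{u_{c'}-u_c}{c'-c}.
\]
The pairs $u^\sigma$ are regular. Call a function $\phi$ on $\Omega$ \emph{admissible} if $\|\phi-e\|_{C^1}\le C\lambda$. Since $K$ is bounded from $L^\infty$ to $C^1$, Lemma \ref{family} shows that $\psi$ is admissible.

For a regular pair $u$ let
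\[
t(u)=|\{u_1>\max u_2\}|,
\]
and abbreviate $t(c)=t(u_c)$ and $t^\sigma=t(u^\sigma)$. This is the area of the superlevel set of $u$ at the height of the lower summit. By symmetry, the two components of $u_0$ coincide, so $t(0)=0$.

As $\sigma$ increases by $\Delta\sigma$, the function $u^\sigma_1-\max u^\sigma_2$ increases at every point by $(1+O(\lambda))(c'-c)\Delta\sigma$. It follows from \eqref{period} that
\begin{equation}\label{tlip}
t^{\sigma'}-t^\sigma=(1+O(\lambda))(c'-c)(\sigma'-\sigma).
\end{equation}
In particular $t(c)$ is increasing on $[0,3/2]$, with difference quotients $1+O(\lambda)$.

Let $u$ be one of the pairs $u^\sigma$, and let $0<a<4$ with $a\ne t(u)$. Denote by $U_a$ the superlevel set of $u$ with area $a$, and by $\nu_a$ the measure $d\ell/|\nabla u|$ on $\partial U_a$. If $a<t(u)$, then $\partial U_a$ is a single curve in $Y_1$. If $a>t(u)$, it consists of one curve in each $Y_j$, and by \eqref{period} these curves enclose the areas
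\begin{equation}\label{areas}
t(u)+\frac{a-t(u)}2(1+O(\lambda))\qquad\text{and}\qquad\frac{a-t(u)}2(1+O(\lambda)).
\end{equation}
For continuous $\phi$, let $\tilde\phi$ be $\phi$ minus its $\nu_a$-mean over the \emph{whole} of $\partial U_a$. Define
\[
b_a(u;\phi,\phi')=\int_{\partial U_a}\tilde\phi\,\tilde\phi'\,d\nu_a,\qquad\mathcal L_u\phi=f_u'(u)\,\tilde\phi .
\]
In the second formula the mean is taken on the level set through the point in question. Since $f_u'=\rho(a)\nu_a(\partial U_a)$ on $\partial U_a$, the coarea formula gives
\begin{equation}\label{form}
\langle\mathcal L_u\phi,\phi'\rangle=\int_0^3\rho(a)\,b_a(u;\phi,\phi')\,da .
\end{equation}
Thus $\mathcal L_u$ is symmetric, and $\|\mathcal L_u\phi\|_\infty\le8\|\phi\|_\infty$. For admissible $\phi,\phi'$, formula \eqref{period} yields
\begin{equation}\label{values}
b_a(u;\phi,\phi')=\begin{cases}O(\lambda),&a<t(u),\\ \frac12+O(\lambda),&a>t(u).\end{cases}
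\end{equation}
Indeed, $\tilde\phi=O(\lambda)$ in the first case and $\tilde\phi=e+O(\lambda)$ in the second. The jump in \eqref{values} is the source of our control over $m$.

The first formula in the next lemma is the classical derivative of a rearrangement; see Mossino--Temam \cite{MT}.

\begin{lemma}\label{vary}
We have
\begin{equation}\label{first}
\theta_{c'}-\theta_c=(c'-c)\int_0^1\mathcal L_{u^\sigma}\psi\,d\sigma .
\end{equation}
If $\phi,\phi'\in C^1$ and $a\ne t^\sigma$, then
\begin{equation}\label{second}
\partial_\sigma b_a(u^\sigma;\phi,\phi')=-(c'-c)\int_{\partial U_a}\Div\big(\tilde\phi\,\tilde\phi'\,\tilde\psi\,X\big)\,d\nu_a ,
\end{equation}
where the three means are treated as constants under the divergence. If $\phi,\phi'$ are admissible, then for $0\le\sigma_1\le1$
\begin{equation}\label{change}
\begin{split}
\langle(\mathcal L_{u^{\sigma_1}}-\mathcal L_{u^0})\phi,\phi'\rangle={}&\frac12\big(w(t^{\sigma_1})-w(t^0)\big)+w(1)\int_0^{\sigma_1}\!\!\int_2^3\partial_\sigma b_a\,da\,d\sigma\\
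&+O(\Lambda\lambda^2)(c'-c),
\end{split}
\end{equation}
and the left side is $O(c'-c)$.
\end{lemma}

\begin{proof}
Let $s_a(\sigma)$ be the value of $u^\sigma$ on $\partial U_a$, and let $F^\sigma=u^\sigma-s_a(\sigma)$. For $a\ne t^\sigma$, zero is a regular value of $F^\sigma$. The area of $\{F^\sigma>0\}$ is constant, so $\int\partial_\sigma F^\sigma\,d\nu_a=0$. This means that $\partial_\sigma F^\sigma=(c'-c)\tilde\psi$. Hence, for continuous $\phi$,
\[
\partial_\sigma\int_{U_a}\phi\,dy=(c'-c)\,b_a(u^\sigma;\psi,\phi).
\]
The integral on the left is continuous in $\sigma$, and by \eqref{tlip} there is at most one $\sigma$ with $t^\sigma=a$. Since $\Theta(u)=\int_0^3\rho(a)\mathbf 1_{U_a}\,da$, integration in $\sigma$ and $a$ together with \eqref{form} gives \eqref{first}.

Let $g\in C^1$. Write $\int g\,d\nu_a=\int g\,\delta(F^\sigma)\,dy$, where $\delta$ is the Dirac mass. Since $F^\sigma\in C^2$ and $X\cdot\nabla F^\sigma=1$, we have
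\[
\partial_\sigma\int g\,\delta(F^\sigma)\,dy=\int g\,\partial_\sigma F^\sigma\,X\cdot\nabla\big[\delta(F^\sigma)\big]dy=-\int_{\partial U_a}\Div\big(g\,\partial_\sigma F^\sigma X\big)\,d\nu_a .
\]
Apply this with $g=\tilde\phi\tilde\phi'$. The derivatives of the two means contribute nothing, because $\int\tilde\phi\,d\nu_a=\int\tilde\phi'\,d\nu_a=0$. This proves \eqref{second}.

Now let $\phi,\phi'$ be admissible. Then $\tilde\phi,\tilde\phi',\tilde\psi$ are $O(1)$ and their gradients are $O(\lambda)$. By \eqref{X} and \eqref{areas},
\begin{equation}\label{bound}
|\partial_\sigma b_a|\le C\lambda(c'-c)\big(a^{-3/4}+|a-t^\sigma|^{-3/4}\big).
\end{equation}
For fixed $a$ the right side is integrable in $\sigma$, by \eqref{tlip}. So $\sigma\mapsto b_a$ is absolutely continuous apart from at most one jump, which occurs when $t^\sigma$ passes $a$. By \eqref{values} the jump is $-\frac12+O(\lambda)$. Thus, for a.e. $a$,
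\[
b_a(u^{\sigma_1})-b_a(u^0)=-\Big(\frac12+O(\lambda)\Big)\mathbf 1_{(t^0,t^{\sigma_1})}(a)+\int_0^{\sigma_1}\partial_\sigma b_a\,d\sigma .
\]
Multiply by $\rho(a)$ and integrate. We have $t^{\sigma_1}<2$, $0\le\rho\le\Lambda\lambda$ on $(0,2)$, and $\rho=w(1)$ on $(2,3)$. Also, the integral of \eqref{bound} over $a\in(0,3)$ is $O(\lambda)(c'-c)$. This gives \eqref{change} and the last assertion.
\end{proof}

For $c\in[0,3/2]$ let $\phi_c$ be the unique continuous solution of
\begin{equation}\label{phic}
\phi_c=e+\lambda K\mathcal L_{u_c}\phi_c .
\end{equation}
It is given by a Neumann series, and it is admissible. We next compute the double integral in \eqref{change}. Define
\begin{equation}\label{S}
S(c)=\int_2^3\bigg[\frac{a-2}{4\pi}\Big(\frac1{a-c}-\frac1{a+c}\Big)+\frac{(a-2)^2}{16\pi}\Big(\frac1{(a-c)^2}-\frac1{(a+c)^2}\Big)\bigg]da .
\end{equation}
This function is continuous on $[0,3/2]$, with $S(0)=0$ and
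\begin{equation}\label{Spos}
S(c)>0\qquad\text{for }0<c\le3/2 .
\end{equation}

\begin{lemma}\label{limit}
If $c'-c\le\lambda$, then
\[
\int_2^3\partial_\sigma b_a(u^\sigma;\phi_c,\phi_{c'})\,da=\frac\lambda2\big(S(c)+o(1)\big)(c'-c).
\]
\end{lemma}

\begin{proof}
We first identify the limits of the functions involved. Put
\[
\hat\theta_j=w_0(2q-\chi_jc),\qquad\hat\zeta_j=\chi_j\mathbf 1_{\{2<2q-\chi_jc<3\}} .
\]
By \eqref{W} and \eqref{lip}, the functions $\theta_c$ and $\theta_{c'}$ differ from $\hat\theta$ by $o(1)$ in the uniform norm. They are uniformly Lipschitz, so the same is true in $C^{1/2}$. Therefore
\begin{equation}\label{vlim}
u_j^\sigma=-q+\kappa_j+\lambda v_j,\qquad\|v_j-N\hat\theta_j\|_{C^2}=o(1).
\end{equation}

Let $\phi$ be admissible. On $U_2$ we have $\mathcal L_{u^\sigma}\phi=O(\Lambda\lambda)$. On $U_3\setminus U_2$ we have $\mathcal L_{u^\sigma}\phi=\chi+o(1)$, and elsewhere it vanishes. The set $U_3\setminus U_2$ differs from the support of $\hat\zeta$ by a set of area $o(1)$. Hence $\|\mathcal L_{u^\sigma}\phi-\hat\zeta\|_{L^4}=o(1)$. Since $N$ is bounded from $L^4$ to $C^1$, equations \eqref{phic}, \eqref{eqc} and \eqref{first} give
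\begin{equation}\label{philim}
\|\phi_j-e_j-\lambda N\hat\zeta_j\|_{C^1}=o(\lambda)\qquad\text{for }\phi\in\{\phi_c,\phi_{c'},\psi\}.
\end{equation}

For $A>0$, let $\mu_A$ be the probability measure $d\ell/|\nabla q|$ on the ellipse $\{q=A\}$, and write $[g](A)=\int g\,d\mu_A$. Since $\mu_A$ is the image of $\mu_1$ under $y\mapsto\sqrt A\,y$,
\begin{equation}\label{means}
[g]'=\frac{[y\cdot\nabla g]}{2A},\qquad[g]''=\frac{[D^2g(y,y)-y\cdot\nabla g]}{4A^2},\qquad[y]=0 .
\end{equation}
By Newton's theorem on elliptic shells, $N\mu_A$ is constant inside the ellipse; equivalently, $\mu_A$ is its equilibrium measure. Scaling and the symmetry of $N$ then give
\[
\int N\mu_A\,d\mu_{A'}=-\frac1{4\pi}\ln\max\{A,A'\}+\text{const}.
\]
Consequently, if $g$ is a bounded function of $q$ with compact support,
\begin{equation}\label{newton}
[Ng]'(A)=-\frac1{4\pi A}\int_{\{q<A\}}g\,dy .
\end{equation}

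Now let $2<a<3$, and put $\xi=a-2$ and $A_j=(a+\chi_jc)/2\ge1/4$. As $\lambda\to0^+$, the part of $\nu_a$ in $Y_j$ approaches $\mu_{A_j}$. On its support
\[
X=-\frac y{2q}+o(1),\qquad\Div X=O(\lambda),
\]
and each of $\tilde\phi_c,\tilde\phi_{c'},\tilde\psi$ equals $\chi_j/2+O(\lambda)$. By \eqref{divX}, \eqref{vlim} and \eqref{means}, the integral of $\Div X$ over this curve is $-\lambda[N\hat\theta_j]''(A_j)+o(\lambda)$. By \eqref{philim} and \eqref{means}, the integral of each of $X\cdot\nabla\phi_c$, $X\cdot\nabla\phi_{c'}$ and $X\cdot\nabla\psi$ is $-\lambda[N\hat\zeta_j]'(A_j)+o(\lambda)$. Thus \eqref{second} becomes
\begin{equation}\label{sum}
\frac{\partial_\sigma b_a}{\lambda(c'-c)}=\sum_{j=1}^2\Big(\frac{\chi_j}8[N\hat\theta_j]''(A_j)+\frac34[N\hat\zeta_j]'(A_j)\Big)+o(1).
\end{equation}
We have
\[
\int_{\{q<A_j\}}\h\hat\theta_j\,dy=A_j-\frac{\xi^2}4,\qquad\int_{\{q<A_j\}}\hat\zeta_j\,dy=\frac{\chi_j\xi}2,\qquad\frac{d\xi}{dA_j}=2 .
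\]
So \eqref{newton} gives
\[
[N\hat\theta_j]''(A_j)=\frac1{4\pi}\Big(\frac\xi{A_j}-\frac{\xi^2}{4A_j^2}\Big),\qquad[N\hat\zeta_j]'(A_j)=-\frac{\chi_j\xi}{8\pi A_j}.
\]
The sum in \eqref{sum} is therefore
\[
-\sum_{j=1}^2\chi_j\Big(\frac\xi{16\pi A_j}+\frac{\xi^2}{128\pi A_j^2}\Big),
\]
which is half the integrand in \eqref{S}.
\end{proof}

The next lemma summarizes the analysis.

\begin{lemma}\label{key}
The function $m$ is $C^1$ on $[0,3/2]$, and
\[
m'(c)=w(t(c))+r(c),
\]
where $r$ is Lipschitz, $|r|\le C\lambda$, and
\begin{equation}\label{rprime}
r'(c)=\lambda\big(S(c)+o(1)\big)\quad\text{for a.e. }c\in(0,3/2).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\mathcal L$ and $\mathcal L'$ are symmetric, and that $\phi=e+\lambda K\mathcal L\phi$ and $\phi'=e+\lambda K\mathcal L'\phi'$. Pair the first equation with $\mathcal L'\phi'$ and the second with $\mathcal L\phi$. Subtracting, and using the symmetry of $K$, we obtain
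\begin{equation}\label{resolvent}
\langle e,\mathcal L'\phi'\rangle-\langle e,\mathcal L\phi\rangle=\langle(\mathcal L'-\mathcal L)\phi,\phi'\rangle .
\end{equation}

Put $n(c)=2\langle e,\mathcal L_{u_c}\phi_c\rangle$ and $\overline{\mathcal L}=\int_0^1\mathcal L_{u^\sigma}d\sigma$. By \eqref{eqc} and \eqref{first},
\[
\psi=e+\lambda K\overline{\mathcal L}\psi,\qquad\frac{m(c')-m(c)}{c'-c}=2\langle e,\overline{\mathcal L}\psi\rangle .
\]
Hence \eqref{resolvent} and Lemma \ref{vary} give
\[
\frac{m(c')-m(c)}{c'-c}-n(c)=2\langle(\overline{\mathcal L}-\mathcal L_{u_c})\phi_c,\psi\rangle=O(c'-c)
\]
and
\[
n(c')-n(c)=2\langle(\mathcal L_{u_{c'}}-\mathcal L_{u_c})\phi_c,\phi_{c'}\rangle=O(c'-c).
\]
So $m'=n$, and $m'$ is Lipschitz with constant $C$.

By \eqref{form} and \eqref{values},
\[
n(c)=\int_{t(c)}^3\rho\,da+O(\lambda)=w(t(c))+O(\lambda).
\]
Finally, let $c'-c\le\lambda$. Then \eqref{change}, Lemma \ref{limit} and $w(1)=1+o(1)$ yield
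\[
n(c')-n(c)=w(t(c'))-w(t(c))+\lambda\big(S(c)+o(1)\big)(c'-c).
\]
This is \eqref{rprime}.
\end{proof}

From now on $C_0$ denotes a constant, depending only on $D$, for which both \eqref{mC0} and $|r|\le C_0\lambda$ hold.

\subsection{Proof of Theorem \ref{main}}
After an affine change of variable we may assume that $Z\subset[1/4,1/2]$.

\begin{lemma}\label{target}
There is a function $\Phi\in C^3([0,3/2])$ such that
\begin{itemize}
\item[(i)] $\Phi\le0$, with equality exactly on $Z$;
\item[(ii)] $\Phi'(0)=0$, and $\Phi'<-2C_0$ on $[3/4,3/2]$;
\item[(iii)] $S-\Phi'''>0$ on $[0,3/2]$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a smooth function $k\ge0$ whose zero set is $Z$ and which equals $1+c^3$ near $c=0$. Put
\[
\Phi(c)=-\delta k(c)-M(c-1/2)_+^4,\qquad\delta,M>0 .
\]
Then (i) holds and $\Phi'(0)=0$. We have $S-\Phi'''\ge S+\delta k'''$. This is positive near $0$, where $k'''=6$. By \eqref{Spos}, it is positive on the rest of the interval when $\delta$ is small. A large $M$ then gives (ii).
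\end{proof}

We now fix
\[
\Lambda=1+C_0+\max|\Phi''|+2\max(S-\Phi''').
\]

\begin{lemma}\label{fixed}
For every sufficiently small $\lambda$ there are $w\in\mathcal W$ and $\bar c\in[3/4,3/2]$ such that
\begin{equation}\label{prescribed}
m(c)=c+\lambda\Phi'(c)\qquad\text{for }0\le c\le\bar c .
\end{equation}
\end{lemma}

\begin{proof}
Given $w\in\mathcal W$, let $\gamma:[0,1]\to[0,3/2]$ be the inverse of $c\mapsto t(c)$. By \eqref{tlip}, $\gamma(0)=0$ and $\gamma'=1+O(\lambda)$ a.e. With $r$ as in Lemma \ref{key}, define
\[
w^\sharp(a)=1+\lambda\Phi''(\gamma(a))-r(\gamma(a))\qquad(0\le a\le1),
\]
and put $w^\sharp=w^\sharp(1)w_0$ on $[1,\infty)$. Then $|w^\sharp(1)-1|\le\Lambda\lambda$. By \eqref{rprime},
\[
-\frac{dw^\sharp}{da}=\lambda\big((S-\Phi''')(\gamma(a))+o(1)\big)\gamma'(a)\quad\text{a.e. in }(0,1).
\]
By Lemma \ref{target}(iii) and the choice of $\Lambda$, this lies in $[0,\Lambda\lambda]$ when $\lambda$ is small. Hence $w^\sharp\in\mathcal W$.

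We check that $w\mapsto w^\sharp$ is continuous. Let $w_n\to w$ uniformly in $\mathcal W$. By Lemma \ref{family} and \eqref{period}, the corresponding functions $m_n$ and $t_n$ converge uniformly on $[0,3/2]$, and so do the inverses $\gamma_n$. The derivatives $m_n'$ have a common Lipschitz constant, so they converge uniformly too. Therefore $r_n=m_n'-w_n\circ t_n\to r$ and $w_n^\sharp\to w^\sharp$ uniformly.

Schauder's theorem now gives $w\in\mathcal W$ with $w^\sharp=w$. For this $w$ put $\bar c=\gamma(1)=1+O(\lambda)$. Then
\[
m'(c)=w(t(c))+r(c)=1+\lambda\Phi''(c)\qquad\text{on }[0,\bar c].
\]
Since $m(0)=\Phi'(0)=0$, this gives \eqref{prescribed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda$ so small that Lemma \ref{fixed} applies and $2\lambda/T\le\epsilon$. Let $w$ and $\bar c$ be as in that lemma. By Lemma \ref{reduce}, we have to maximize $\mathcal E$ over the solutions of $m(c)=c$. By symmetry it suffices to consider $c\ge0$.

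There is no solution with $c\ge\bar c$. To see this, note that $\Gamma(c)=\int_0^cw$ is concave with $\Gamma(0)=0$. By \eqref{mC0}, \eqref{prescribed} and Lemma \ref{target}(ii), we have $\Gamma(\bar c)<\bar c-C_0\lambda$. Hence, for $c\ge\bar c$,
\[
m(c)\le\Gamma(c)+C_0\lambda\le\frac c{\bar c}\,\Gamma(\bar c)+C_0\lambda<c .
\]

On $[0,\bar c]$ the solutions are the zeros of $\Phi'$. Integrating \eqref{Eprime} with the help of \eqref{prescribed}, we get
\[
\mathcal E(c)=\mathcal E(0)+\frac\lambda2\big(\Phi(c)-\Phi(0)\big)+\frac{\lambda^2}4\Phi'(c)^2\qquad(0\le c\le\bar c).
\]
Every point of $Z$ is an interior maximum point of $\Phi$, and so is a zero of $\Phi'$. By Lemma \ref{target}(i), the solutions that maximize $\mathcal E$ are thus exactly the points of $Z\cup(-Z)$. Put $\omega_z=\omega[\theta_z]$, so that $\omega[\theta_{-z}]=\omega_z\circ R$. Let $\omega_0$ be any one of the $\omega_z$. Then $\mathcal R(\omega_0)=\mathcal R_w$, and $\mathcal M$ has the stated form.

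For $c,c'\in Z\cup(-Z)$ we have
\[
|c-c'|=|m(c)-m(c')|\le\|\theta_c-\theta_{c'}\|_{L^1}\le C\|\theta_c-\theta_{c'}\|_\infty\le C|c-c'| .
\]
This proves (i) and shows that the union is disjoint. Since $\theta_z\in\mathcal K$ and $f_{u_z}$ is Lipschitz and nondecreasing, (ii) follows from \eqref{EL}, the last assertion of Lemma \ref{exist}, and \eqref{stream}.

Finally, $t(z)<3$, so the set $\{\omega_z>1\}$ has exactly two components. The integrals of $\omega_z-1$ over them differ by $\lambda\eta^2m(z)/T=\lambda\eta^2z/T$. The absolute value of this difference is invariant under area-preserving homeomorphisms, and (iii) follows.
\end{proof}

\section{Proof of Theorem \ref{stab}}

\begin{proof}[Proof of Theorem \ref{stab}]
All distances are taken in $L^2(D)$. Let $\omega(t)$ be a bounded solution with $\|\omega(0)-\bar\omega\|_{L^2}<\delta\le1$, and let $\varphi_t$ be as in Theorem A. Following \cite{B3}, put $\tilde\omega(t)=\bar\omega\circ\varphi_t^{-1}$. Then
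\[
\tilde\omega(t)\in\mathcal R_w,\qquad\|\omega(t)-\tilde\omega(t)\|_{L^2}<\delta\qquad\text{for all }t\ge0 .
\]
The energy is conserved, and it is Lipschitz on bounded subsets of $L^2(D)$. Hence
\[
E(\tilde\omega(t))\ge E(\omega(t))-C\delta=E(\omega(0))-C\delta\ge\max_{\mathcal R_w}E-2C\delta .
\]
By the compactness statement in Lemma \ref{exist}, it follows that
\begin{equation}\label{near}
\sup_{t\ge0}\dist(\omega(t),\mathcal M)\to0\qquad\text{as }\delta\to0,
\end{equation}
uniformly over all such solutions.

In a compact metric space, each component is the intersection of the open and closed sets containing it. So we can write $\mathcal M=\mathcal M_1\cup\mathcal M_2$ with $\mathcal M_1,\mathcal M_2$ compact and disjoint, where $\mathcal M_1$ contains $\mathcal C$ and lies within distance $\epsilon/2$ of $\mathcal C$. Choose $0<d<\epsilon/2$ such that the open $d$-neighborhoods of $\mathcal M_1$ and $\mathcal M_2$ are disjoint. By \eqref{near}, if $\delta<d$ is small enough, the continuous curve $t\mapsto\omega(t)$ stays in the union of these neighborhoods. It starts in the first one, and so remains there. Thus $\dist(\omega(t),\mathcal C)<\epsilon$ for all $t\ge0$.
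\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), apply Theorem \ref{main} with $Z=[0,1]$. The energy and all Casimirs are constant on $\mathcal M$. For (ii), let $Z$ be a Cantor set. Then $\mathcal M$ is again a Cantor set, so it has no isolated points and its components are single points. Theorem \ref{stab} gives the stability of each of them.
\end{proof}

\end{document}
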